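\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1.}\ }%
{\nolinebreak\hfill\rule[-1.5pt]{5pt}{10.5pt}\par\medskip}

\newcommand{\p}{\mathrm{P}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\sat}{\mathrm{SAT}}
\newcommand{\thetatwo}{\Theta_2^p}
\newcommand{\score}{\mathit{Score}}
\newcommand{\df}{\mathit{def}}
\newcommand{\dw}{\texttt{DodgsonWinner}}
\newcommand{\dr}{\texttt{DodgsonRanking}}
\newcommand{\gw}{\texttt{GapWinner}$_g$}
\newcommand{\gr}{\texttt{GapRanking}$_g$}
\newcommand{\fl}{\texttt{FirstOrLast}$_g$}

\title{Gap Analysis of Dodgson Elections:\\
Telling First from Last is Complete for Parallel Access to NP\\
up to a Gap of $m^{3/2-\epsilon}$ Switches}
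\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Lewis Carroll's voting system elects the candidate who needs the fewest
switches of adjacent preferences to beat all others by majority.
Hemaspaandra, Hemaspaandra, and Rothe proved that its winner problem is
$\thetatwo$-complete, using elections decided by at most one switch.
We prove that, with $m$ candidates, the problem is still
$\thetatwo$-complete when the given candidate is promised either to lead
every rival or to trail every rival by $m^{3/2-\epsilon}$ switches. The
exponent is optimal: scores can be computed in polynomial time to within
an additive $O(m^{3/2})$, and beating this by a sufficiently large
constant factor is NP-hard. It follows that the winner problem stays in
$\thetatwo$ when vote counts are written in binary, which answers a
question of Fitzsimmons and Hemaspaandra. We also show that it is
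$\thetatwo$-hard to tell the Dodgson ranking from its reverse, and we
find the critical exponent for every polynomial bound on the number of
voters.
\end{abstract}

\section{Introduction}

A Condorcet winner is a candidate whom a majority of the voters prefers
to each rival. Since majorities can form cycles, an election need not
have one. In 1876 Charles Dodgson (Lewis Carroll) suggested electing
whoever comes closest~\cite{Dod76}. The score of a candidate is the
number of exchanges of adjacent candidates, in the voters' preference
orders, that it takes to make that candidate a Condorcet winner, and the
lowest score wins.

Bartholdi, Tovey, and Trick~\cite{BTT89} showed that it is NP-hard to
decide whether a given candidate wins (\dw) and whether one given
candidate does at least as well as another (\dr). Hemaspaandra,
Hemaspaandra, and Rothe~\cite{HHR97} proved both problems complete for
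$\thetatwo$, the class of problems solvable with parallel access to NP.
In the elections that their reduction builds, the scores of the two
contenders differ by at most one. Their theorem thus leaves open whether
it is hard to recognize a clear winner.

Later work gives partial answers. Let $m$ be the number of candidates.
Caragiannis et al.~\cite{CCF12} approximate scores within the factor
$1+\frac12+\cdots+\frac1{m-1}$, and show that this factor is
asymptotically within two of the best possible unless NP has
quasipolynomial-time algorithms. They also prove it NP-hard to
distinguish a winner from a candidate in the last $O(\sqrt m)$ places.
As for additive error, a homogeneous variant of the score is the value
of a linear program~\cite{RSV03}, and McCabe-Dansted~\cite{McC08} showed
that such relaxations are within $O(m!)$ of the true score. The upper
bound of~\cite{HHR97} has also left a question behind. It relies on the
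voters being listed one by one. For vote counts written in binary,
Fitzsimmons and Hemaspaandra~\cite{FH19} showed that the winner problem
of Kemeny's system rises from $\thetatwo$-complete to
$\p^{\np}$-complete, and asked where between these classes Carroll's
system lies.

{\em We prove that it is $\thetatwo$-complete to decide whether a
candidate leads all others or trails all others, even if the lead or the
lag is promised to be at least $m^{3/2-\epsilon}$, and that the problem
falls into P at a constant multiple of $m^{3/2}$.} In between, a gap of
order $m^{3/2}/k$ corresponds to $k$ parallel queries to NP, up to a
constant factor in~$k$. Our upper bounds hold for binary vote counts,
and so the answer to the question of~\cite{FH19} is $\thetatwo$. Our
lower bound strengthens the ranking result of~\cite{CCF12} in three
ways: NP becomes $\thetatwo$, the last $O(\sqrt m)$ places become the
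last place, and the gap in scores has the optimal exponent.

The exponent $3/2$ comes from discrepancy theory. For the upper bound we
round the integer program of~\cite{BTT89} with Spencer's
theorem~\cite{Spe85}. For the lower bound, placing many copies of a hard
instance side by side is not enough, as this makes the gap grow only
linearly with~$m$. We gain a further $\sqrt m$ from Hadamard matrices,
following the proof by Charikar, Newman, and Nikolov~\cite{CNN11} that
discrepancy is hard to approximate. To reach $\thetatwo$ and the last
place we need exact control of all scores at once. Our main lemma
provides it: each candidate's score can be made equal to $m^2$ plus an
arbitrary weighted count of unsatisfiable formulas, with total weight up
to a constant times~$m^{3/2}$. Measuring approximation problems by their
number of NP queries goes back to Chang, Gasarch, and Lund~\cite{CGL97}.

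\section{Preliminaries}

A language is {\em decided with $k$ parallel queries\/} if some
polynomial-time machine decides it after writing down a list of at most
$k$ strings and learning which of them are in $\sat$. We call those that
are in $\sat$ the {\em positive\/} queries. For constant $k$ this defines
the class $\p^{\np}_{\|}[k]$, and with no bound on $k$ it
defines~$\thetatwo$ (see~\cite{Hem89,Wag90}). We write $\chi_X$ for the
characteristic function of a language~$X$.

A promise problem has disjoint sets of yes-instances and no-instances,
and an algorithm for it may answer arbitrarily on other inputs. It is
{\em hard\/} for a class if, for every language in the class, some
polynomial-time function maps members to yes-instances and nonmembers to
no-instances. It is {\em $\thetatwo$-complete\/} if it is
$\thetatwo$-hard and can be solved with parallel queries.

For a 0/1 vector $y$, we write $|y|$ for its number of ones. The
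all-ones vector is $\mathbf 1$, and $\log$ denotes the logarithm to base
two. We use the following known results.

\begin{fact}[\cite{Spe85,BS13}]\label{f:spencer}
There are a constant $\sigma$ and a deterministic polynomial-time
algorithm that, given a 0/1 matrix $M$ with at most $m$ rows and at most
$m$ columns, finds a $\pm1$ vector $z$ with
$\|Mz\|_\infty\le\sigma\sqrt m$.
\end{fact}

\begin{fact}[\cite{ALM98,PY91}, see~\cite{Fei98}]\label{f:pcp}
There are a constant $\eta\in(0,1)$ and a polynomial-time function that
maps each formula $\varphi$ to a nonempty CNF formula $\psi$ with the
following properties. Each clause of $\psi$ has three literals, on
distinct variables, and each variable occurs in at most five clauses.
If $\varphi\in\sat$ then $\psi\in\sat$. Otherwise every assignment
falsifies at least an $\eta$ fraction of the clauses of~$\psi$.
\end{fact}

\begin{fact}[Expanders, see~\cite{Din07}]\label{f:expander}
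There are constants $d_0$ and $h\in(0,1]$ such that, for every $N$, one
can construct in time polynomial in $N$ a multigraph with $N$ vertices
and degrees at most $d_0$ in which at least $h\min\{|Z|,N-|Z|\}$ edges
leave each vertex set~$Z$.
\end{fact}

\begin{fact}[\cite{Yap83}]\label{f:yap}
If $\mathrm{coNP}\subseteq\np/\mathrm{poly}$, then the polynomial
hierarchy collapses.
\end{fact}

\section{The Complexity of Dodgson Elections with a Gap}

An election has a set $C$ of $m\ge2$ candidates and a multiset $V$ of
$n\ge1$ voters, each a strict linear order on~$C$. In a voter's order,
$a<b$ means that $b$ is preferred to $a$, and we say that $b$ is
{\em above\/}~$a$. By default $V$ is given as a list. In the
{\em high-multiplicity\/} representation, each order that occurs is
given once, with its count in binary.

A candidate $c$ {\em beats\/} $e$ if more than $n/2$ voters put $c$
above~$e$. The {\em deficit\/} $\df(c,e)$ is the number of further
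voters who must put $c$ above $e$ for this to hold, so $\df(c,e)=0$
exactly if $c$ beats~$e$. A {\em switch\/} exchanges two adjacent
candidates in one voter. $\score(c)$ is the least number of switches
after which $c$ beats everyone else, and $c$ is a {\em winner\/} if no
candidate has a smaller score.

It is well known that one need only consider {\em lifts}, which move $c$
upward and leave the order of the others alone. Indeed, consider any
switches in one voter, and let $e$ be the originally highest candidate
that starts above $c$ and ends below it. Suppose $e$ starts $\ell$
places above~$c$. Each of the $\ell-1$ candidates between them changes
its order with $c$ or with $e$, so at least $\ell$ switches were made.
Lifting $c$ by $\ell$ places serves $c$ at least as well. Thus
$\score(c)$ is the least total length of lifts in which $c$ passes each
$e\ne c$ at least $\df(c,e)$ times.

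This gives the integer program of~\cite{BTT89}. Let the $i$th distinct
order occur $n_i$ times. For each possible length $\ell\ge0$, let
$x_{i\ell}$ count the voters with that order in which $c$ is lifted by
$\ell$ places. Let $\pi_e(x)$ be the sum of those $x_{i\ell}$ whose lift
passes~$e$. The program is
\begin{equation}\label{e:ip}
\text{minimize }\sum_{e\ne c}\pi_e(x)\quad\text{subject to}\quad
x\ge0,\quad\sum_\ell x_{i\ell}=n_i\ \ (\forall i),\quad
\pi_e(x)\ge\df(c,e)\ \ (\forall e\ne c).
\end{equation}
Let $\lambda(c)$ be its optimum over the reals. In either
representation, $\lambda(c)$ is computable in polynomial time, and the
question whether $\score(c)\le t$ is in NP.

A {\em gap function\/} is a function $g(m)$, with positive integer
values, that is computable in time polynomial in~$m$. Each gap function
defines three problems.

\begin{description}
\item[Promise Problem:] \gw
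\item[Instance:] An election and a candidate $c$.
\item[Question:] Is $c$ a winner (yes), or is
$\score(c)\ge\score(e)+g(m)$ for some candidate $e$ (no)?
\end{description}

\begin{description}
\item[Promise Problem:] \gr
\item[Instance:] An election and two candidates $c$ and $c'$.
\item[Question:] Is $\score(c)\le\score(c')$ (yes), or is
$\score(c)\ge\score(c')+g(m)$ (no)?
\end{description}

\begin{description}
\item[Promise Problem:] \fl
\item[Instance:] An election and a candidate $c$.
\item[Question:] Is $\score(c)\le\score(e)-g(m)$ for all $e\ne c$ (yes),
or is $\score(c)\ge\score(e)+g(m)$ for all $e\ne c$ (no)?
\end{description}

For $g=1$ the first two problems are \dw\ and \dr. The third is a
special case of each of the first two (with any $c'\ne c$). Our main
result is the following.

\begin{theorem}\label{t:main}
There are constants $\gamma,\delta>0$ such that the following hold for
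every gap function $g$ and each problem $\Pi$ among \gw, \gr, and \fl.
\begin{description}
\item[(i)] $\Pi$ can be solved with
$\lfloor\gamma m^{3/2}/g(m)\rfloor$ parallel queries, even in the
high-multiplicity representation. In particular, $\Pi$ can be solved in
polynomial time if $g(m)>\gamma m^{3/2}$.
\item[(ii)] If $k\ge1$ is a constant and $g(m)\le\delta m^{3/2}/k$ for
all large $m$, then $\Pi$ is hard for $\p^{\np}_{\|}[k]$, and hence is
NP-hard and coNP-hard.
\item[(iii)] If $g(m)=O(m^{3/2-\epsilon})$ for some $\epsilon>0$, then
$\Pi$ is $\thetatwo$-complete.
\item[(iv)] If $g(m)\ge m^{3/2-o(1)}$, then $\Pi$ is not
$\thetatwo$-hard unless the polynomial hierarchy collapses.
\end{description}
\end{theorem}

The completeness theorems of~\cite{HHR97} are the case $g=1$ of~(iii).
Together with~(i), this case answers the question of~\cite{FH19}.

\begin{corollary}
\dw\ and \dr\ are $\thetatwo$-complete in the high-multiplicity
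representation.
\end{corollary}

We first state the lemmas on which Theorem~\ref{t:main} rests. The upper
bound needs just one.

\begin{lemma}\label{l:round}
There is an integer $\gamma_0$ such that every candidate $c$ in every
election satisfies
\[
\lambda(c)\le\score(c)\le\lambda(c)+
\gamma_0\,m\min\{\sqrt m,\ \sqrt n\,\log m\}.
\]
Lifts of total length at most $\lambda(c)+\gamma_0m^{3/2}$ that make $c$
a Condorcet winner can be found in polynomial time, in either
representation.
\end{lemma}

For the lower bound we pass from formulas to covering problems, and from
these to elections. Let $r\le s$ be positive integers. An
{\em $(r,s)$-system of value $t$\/} consists of a 0/1 matrix $A$ with at
most $r$ rows and at most $r$ columns, a positive integer $\beta_e$ for
each row $e$, a weight $w_j\in\{0,\ldots,s\}$ for each column $j$, and a
positive integer $\kappa$, such that
\begin{description}
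\item[(a)] some 0/1 vector $y$ has $Ay=\beta$, $|y|=\kappa$, and
$w\cdot y=t$, and
\item[(b)] if $y$ is a 0/1 vector, $q\ge0$ is an integer, and
$Ay+q\mathbf 1\ge\beta$, then $s|y|+w\cdot y+3sq\ge s\kappa+t$.
\end{description}
Informally, column $j$ costs $s+w_j$, and an exact cover is cheapest
even when all-ones columns can be bought for $3s$ each. The value $t$ is
not part of the description of a system.

\begin{lemma}\label{l:system}
There are a constant $\delta_0>0$ and a polynomial $p_0$ with the
following property. Suppose we are given a nonempty list
$\varphi_1,\ldots,\varphi_k$ of formulas of total length $L$, integers
$s\ge r\ge p_0(L)$, and integers $0\le t_i\le T_i$ with
$\sum_iT_i\le\delta_0s\sqrt r$. Then we can construct, in time
polynomial in $s$, an $(r,s)$-system of value
$\sum_{i:\varphi_i\notin\sat}t_i$. For fixed bounds $T_i$, only its
weights depend on the numbers~$t_i$.
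\end{lemma}

An election {\em embeds\/} an $(r,s)$-system for the candidate $c$ if the
rows are identified with a set $U$ of other candidates, the
{\em targets\/} of $c$, in such a way that the following hold.
\begin{enumerate}
\item $\df(c,e)=\beta_e$ for each $e\in U$.
\item Each column $j$ has its own {\em simulating\/} voter. Directly
above $c$ this voter has $s+w_j$ candidates that $c$ beats, and directly
above those it has the targets $e$ with $A_{ej}=1$. The other targets
are below~$c$.
\item Every other voter is {\em safe for $c$}, which means that between
$c$ and each target above $c$ there are at least $3s$ candidates that
$c$ beats.
\end{enumerate}

\begin{lemma}\label{l:embed}
If an election embeds an $(r,s)$-system of value $t$ for $c$, then
\[
\score(c)\ge\sum_{e\ne c}\df(c,e)+s\kappa+t.
\]
Moreover, $c$ can be made to beat all its targets with
$\sum_{e\in U}\df(c,e)+s\kappa+t$ switches, by lifting it over the two
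sets of condition~2 in $\kappa$ of its simulating voters.
\end{lemma}

The next lemma is the core of the lower bound. It embeds a system for
every candidate in a single election, so that each candidate also serves
in the gadgets of the others.

\begin{lemma}\label{l:program}
There are a constant $\delta_1>0$ and a polynomial $p_1$ with the
following property. Suppose we are given a nonempty list
$\varphi_1,\ldots,\varphi_k$ of formulas of total length $L$, a set $C$
of $m\ge p_1(L)$ candidates, and integers $t_{c,i}\ge0$ with
$\sum_it_{c,i}\le\delta_1m^{3/2}$ for each $c\in C$. Then we can
construct, in time polynomial in $m$, an election on $C$ with an odd
number of voters in which
\[
\score(c)=m^2+\sum_{i:\varphi_i\notin\sat}t_{c,i}
\qquad\text{for every }c\in C.
\]
\end{lemma}

As a consequence, a $\thetatwo$ computation can choose between any two
tables of scores. Let $\delta=\delta_1/4$.

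\begin{lemma}\label{l:tables}
Let $X$ be decided with $k=k(|x|)\ge1$ parallel queries, where $k$ is a
(possibly constant) polynomial. There is a polynomial $p_X$ such that,
given $x$, a set $C$ of $m\ge p_X(|x|)$ candidates, and functions
$f_0,f_1:C\to\{0,\ldots,\lfloor\delta m^{3/2}/k\rfloor\}$, we can
construct in time polynomial in $m$ an election on $C$ in which
$\score(c)-f_{\chi_X(x)}(c)$ is the same for all~$c$.
\end{lemma}

The last lemma is an instance of Kadin's easy/hard
argument~\cite{Kad88}. We include a proof of the form that we need.

\begin{lemma}\label{l:kadin}
If every language in $\thetatwo$ is decided with $|x|^{o(1)}$ parallel
queries, then the polynomial hierarchy collapses.
\end{lemma}

The proofs follow in the same order.

\begin{proofof}{Lemma~\ref{l:round}}
Clearly $\lambda(c)\le\score(c)$. We begin by showing that small
deficits are cheap to remove. Suppose that all deficits of $c$ are at
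most $\Delta$, and let $\Phi=\sum_{e:\df(c,e)>0}2^{\df(c,e)}$. Each $e$
in this sum is above $c$ in at least half of the voters. So, by
averaging, in some voter the candidates above $c$ contribute at least
$\Phi/2$. Lifting $c$ to the top of that voter halves or removes their
terms, and thus multiplies $\Phi$ by at most $3/4$. Initially
$\Phi\le m2^\Delta$, and $\Phi\ge2$ as long as a deficit remains. Since
$(3/4)^3<1/2$, at most $3(\Delta+\log m)$ such lifts make $c$ a
Condorcet winner.

Let $x$ be an optimal vertex of the real relaxation of~(\ref{e:ip}).
Suppose we have a nonnegative integer vector $x'$ with the same sums
$n_i$ and with $|\pi_e(x')-\pi_e(x)|\le\Delta$ for all~$e$. The lifts
described by $x'$ cost at most $\lambda(c)+m\Delta$ and leave deficits
of at most~$\Delta$. After the repair above, the total cost is at most
$\lambda(c)+4m\Delta+3m\log m$. So it suffices to compute such an $x'$
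with $\Delta=1+\sigma\sqrt m$, and to show that one exists with
$\Delta=\sqrt{n\ln(2m)}$.

For the first bound we round one binary digit at a time, as
in~\cite{LSV86}. Let $s_i\ge1$ be the number of nonzero variables
$x_{i\ell}$ of the $i$th order. Besides nonnegativity, the program has
one constraint per order and $m-1$ others. As $x$ is a vertex, it
follows that $\sum_i(s_i-1)\le m-1$. We will change only these nonzero
variables. Let $b=\lceil\log m\rceil$. For each $i$, round all but one
of them down to a multiple of $2^{-b}$, and add what was removed to the
remaining one. This changes each $\pi_e$ by at most $(m-1)2^{-b}\le1$.

Now take $j=b,b-1,\ldots,1$ in turn, and assume that all variables are
multiples of~$2^{-j}$. Since $n_i$ is an integer, an even number of the
$x_{i\ell}$ are odd multiples of~$2^{-j}$. Pair these up within
each~$i$, which gives at most $m-1$ pairs. To a pair
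$x_{i\ell},x_{i\ell'}$ with $\ell>\ell'$, assign the 0/1 column that
marks the candidates passed by the longer lift but not by the shorter.
Fact~\ref{f:spencer} gives a sign $z$ for each column. Add $z2^{-j}$ to
$x_{i\ell}$ and subtract it from~$x_{i\ell'}$. All variables are now
nonnegative multiples of $2^{-j+1}$, the sums $n_i$ are unchanged, and
each $\pi_e$ has moved by at most $2^{-j}\sigma\sqrt m$. Summing over
$j$ gives $\Delta=1+\sigma\sqrt m$.

For the second bound, let each voter with the $i$th order independently
choose the lift $\ell$ with probability $x_{i\ell}/n_i$. By Hoeffding's
inequality, the number of times that $e$ is passed differs from
$\pi_e(x)$ by more than $\sqrt{n\ln(2m)}$ with probability at most
$2(2m)^{-2}<1/m$. So some outcome is good for all~$e$.
\end{proofof}

\begin{proofof}{Lemma~\ref{l:system}}
Let $t=\sum_{i:\varphi_i\notin\sat}t_i$ and
$u=\lfloor s/\sqrt r\rfloor$. Note that $u\ge s/(2\sqrt r)$. We first
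build sparse equations in which a unit of error saves only $O(u)$ in
weight. We then mix the equations, and finally turn them into
inequalities.

\smallskip\noindent{\em Sparse equations.}
For each $i$, apply Fact~\ref{f:pcp} to $\varphi_i$, and take the least
positive number of variable-disjoint copies of the result for which the
number $N_i$ of clauses is at least $T_i/u$. Call their conjunction
$\psi_i$. It still has the properties in Fact~\ref{f:pcp}, and
\begin{equation}\label{e:size}
\sum_iN_i\le2\delta_0r+\mathrm{poly}(L).
\end{equation}
Put an expander from Fact~\ref{f:expander} on the clauses of $\psi_i$,
and orient its edges arbitrarily. (The use of expanders to enforce
consistency is from~\cite{PY91}.)

The {\em basic\/} 0/1 variables for $\varphi_i$ are the variables of
$\psi_i$ and, for each clause $j$, a {\em waiver\/} $z_j$ and three slack
variables. Each basic variable $v$ has a {\em twin\/}~$\bar v$. Different
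formulas use different variables. Reading a literal $\neg v$ as
$\bar v$, we impose the equations
\begin{align*}
v+\bar v&=1&&\text{for each basic variable }v,\\
(\text{the three literals of }j)+z_j+(\text{the three slacks of }j)&=4
&&\text{for each clause }j,\\
z_j+\bar z_{j'}&=1&&\text{for each edge }(j,j').
\end{align*}
Give the waivers of $\psi_i$ weights in $\{0,\ldots,u\}$ that sum to
$t_i$, which is possible since $t_i\le uN_i$. All other variables have
weight zero. This is the only use of the numbers~$t_i$.

Write all these equations together as $By=b$. The matrix $B$ is a 0/1
matrix with at most $d$ ones in each row and each column, for an
absolute constant~$d$. Let $\kappa$ be the number of basic variables.
For $\varphi_i\in\sat$, take a satisfying assignment of $\psi_i$ and set
its waivers to~0. For $\varphi_i\notin\sat$, take any assignment and set
the waivers to~1. The slacks and twins can then be filled in, and we get
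a 0/1 vector $y^*$ with $By^*=b$, $|y^*|=\kappa$, and $w\cdot y^*=t$.

Let $P=(d+1)/(h\eta)$. We claim that every 0/1 vector $y$ satisfies
\begin{equation}\label{e:sparse}
w\cdot y+Pu\,\|By-b\|_1\ge t.
\end{equation}
Suppose first that $y$ satisfies all equations $v+\bar v=1$. Fix
$\varphi_i\notin\sat$. Let $Z$ be the set of clauses of $\psi_i$ with
$z_j=1$, and let $E_i$ be the total absolute error in the equations
for~$\varphi_i$. Each falsified clause outside $Z$, and each edge
between $Z$ and its complement, contributes to $E_i$. So
\[
E_i\ge\max\{0,\eta N_i-|Z|\}+h\min\{|Z|,N_i-|Z|\}.
\]
This is at least $h\eta N_i$ if $|Z|\le N_i/2$, and at least
$h(N_i-|Z|)$ otherwise. In both cases $E_i\ge h\eta(N_i-|Z|)$. The
waivers in $Z$ therefore weigh at least
$t_i-u(N_i-|Z|)\ge t_i-uE_i/(h\eta)$. Summing over $i$
gives~(\ref{e:sparse}) with $1/(h\eta)$ in place of~$P$. For general
$y$, reset each twin $\bar v$ to $1-v$. This keeps the weight and
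changes at most $\|By-b\|_1$ entries, so it multiplies the total error
by at most $d+1$. The claim follows.

\smallskip\noindent{\em Mixing.}
This step follows~\cite{CNN11}. Let $\rho$ be the least power of two
that is at least as large as both dimensions of~$B$. Then
$\rho=O(\sum_iN_i)$ with an absolute constant. By~(\ref{e:size}) we can
therefore fix $\delta_0$ and $p_0$, with $p_0(L)\ge L$, so that
\begin{equation}\label{e:rho}
4d^2\rho\le r\qquad\text{and}\qquad 2d^2P\sqrt\rho\le\sqrt r.
\end{equation}
Each equation shares a variable with at most $d(d-1)$ others. So we can
greedily color the equations with $d^2$ colors in such a way that those
of one color have disjoint sets of variables. Let $H$ be Sylvester's
$\rho\times\rho$ Hadamard matrix, which has entries $\pm1$ and satisfies
$H^{\mathsf T}H=\rho I$. Assign to each equation its own column of~$H$.

For each color, each row of $H$, and each sign, add up the equations of
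that color whose columns have that sign in that row. The result is an
equation $a\cdot y=b_0$ with a 0/1 vector~$a$. Take this equation and
also its {\em complement\/} $(\mathbf 1-a)\cdot y=\kappa-b_0$. We obtain
a system $A'y=\beta'$ of $4d^2\rho\le r$ equations, all satisfied
by~$y^*$.

Let $y$ be a 0/1 vector and let $\mu=\|A'y-\beta'\|_\infty$. For one
color, let $v\in\mathbb Z^\rho$ hold the entries of $By-b$ of that
color, with zeros elsewhere. Each entry of $Hv$ is the difference of two
entries of $A'y-\beta'$. Hence
$\rho\|v\|_2^2=\|Hv\|_2^2\le\rho(2\mu)^2$, and so
$\|v\|_1\le2\mu\sqrt\rho$. Summing over the colors and
using~(\ref{e:rho}), we get
$Pu\|By-b\|_1\le2d^2P\sqrt\rho\,u\mu\le s\mu$. Thus (\ref{e:sparse})
yields
\begin{equation}\label{e:dense}
w\cdot y+s\mu\ge t.
\end{equation}

\smallskip\noindent{\em Inequalities.}
We have $\beta'=A'y^*\ge0$. Obtain $A$ and $\beta$ by deleting the rows
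in which $\beta'$ is zero. The vector $y^*$ shows~(a). For~(b), let
$Ay+q\mathbf 1\ge\beta$. Then also $A'y+q\mathbf 1\ge\beta'$. The
entries of $A'y-\beta'$ that belong to an equation and its complement
are both at least $-q$, and they sum to $|y|-\kappa$. So
$|y|-\kappa\ge-2q$, and both entries lie between $-q$ and
$|y|-\kappa+q$. It follows that $\mu\le|y|-\kappa+3q$, and
(\ref{e:dense}) gives~(b).
\end{proofof}

\begin{proofof}{Lemma~\ref{l:embed}}
Take lifts that make $c$ a Condorcet winner. Let $y_j=1$ if $c$ passes a
target in the voter simulating column $j$, and let $y_j=0$ otherwise.
Let $q$ be the number of other voters in which $c$ passes a target. A
target $e$ is passed at most $(Ay)_e+q$ times, so
$Ay+q\mathbf 1\ge\beta$. By conditions 2 and~3, at least
$s|y|+w\cdot y+3sq$ switches are with candidates that $c$ beat from the
start. By~(b) this number is at least $s\kappa+t$. At least
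$\sum_e\df(c,e)$ further switches are with the other candidates, which
proves the inequality. For the second statement, lift $c$ in the voters
selected by the vector in~(a).
\end{proofof}

\begin{proofof}{Lemma~\ref{l:program}}
Let $s=\lfloor m/147\rfloor\ge m/294$ and $\delta_1=\delta_0/294^{3/2}$,
and choose $p_1$ so that $s\ge p_0(L)$. For each $c$,
Lemma~\ref{l:system} with $T_i=t_i=t_{c,i}$ gives an $(s,s)$-system
$(A^c,\beta^c,w^c,\kappa_c)$ of value
$t_c=\sum_{i:\varphi_i\notin\sat}t_{c,i}$.

\smallskip\noindent{\em The intended deficits.}
Split $C$ into seven {\em groups\/} $G_0,\ldots,G_6$, with indices read
modulo~7. Give each candidate a {\em type\/} in $\mathbb Z_3$, so that
each group has at least $7s$ candidates of each type. For $c\in G_i$,
identify the rows of $A^c$ with a set $U_c\subseteq G_{i+1}$ of at most
$s$ targets. No two candidates are targets of each other.

We prescribe who is to beat whom. Every target of $c$ beats~$c$. If
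neither of $c$ and $e$ is a target of the other, and the type of $e$ is
one more than that of $c$, then $c$ beats~$e$. The remaining pairs are
decided arbitrarily. Thus $c$ beats at least $6s$ members of every
group. Also, $c$ is beaten by some member $e_c$ of its own group, and
$e_c\notin U_c$.

Next we prescribe the positive deficits. For $e\in U_c$ let
$\df(c,e)=\beta^c_e$. For every other $e\ne e_c$ that beats $c$, let
$\df(c,e)=1$. Choose $\df(c,e_c)$ so that
\begin{equation}\label{e:base}
\sum_{e\ne c}\df(c,e)+s\kappa_c=m^2.
\end{equation}
Since $\beta^c_e\le\kappa_c\le s$, the other terms add up to at most
$2s^2+m<m^2$, so $\df(c,e_c)$ is positive. Until the voters are all in
place, ``beats,'' ``deficit,'' and ``safe'' refer to these
prescriptions.

\smallskip\noindent{\em Safe orders.}
A {\em block\/} is a group with at most $2s$ of its members removed.
Every candidate beats at least $4s$ members of every block. Two
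candidates are {\em neighbors\/} if they lie in $G_i$ and $G_{i+1}$ for
some~$i$. An order is {\em spread\/} if a block lies between any two
neighbors. A spread order is safe for every candidate, and its reverse
is again spread. Fix an order within each group, and let
\[
W_j=\langle G_{j+2}<G_{j+4}<G_{j+6}<G_{j+1}<G_{j+3}<G_{j+5}<G_j\rangle.
\]
Successive groups here differ by two, so $W_j$ is spread. We write
$W_j[x_1<\cdots<x_\ell]$ for the result of moving $x_1,\ldots,x_\ell$ to
the top of $W_j$, in the order shown.

For distinct candidates $a$ and $b$, at most four groups contain a
neighbor of either. Fix a group $G_j$, depending only on $\{a,b\}$, that
contains none, and let $W[a<b]$ stand for $W_j[a<b]$. In this order a
block lies between any two neighbors, except possibly between $a$
and~$b$. So $W[a<b]$ is spread if $a$ and $b$ are not neighbors, and it
is safe for every candidate if $b\notin U_a$.

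\smallskip\noindent{\em The voters.} There are three kinds.
\begin{enumerate}
\item {\em Simulating voters.} For each $c\in G_i$ and each column $j$
of $A^c$, we create the voter
\[
W_{i+3}[\,c<D<S\,].
\]
Here $D$ consists of $s+w^c_j\le2s$ members of $G_{i-1}$ that $c$ beats,
and $S=\{e\in U_c\mid A^c_{ej}=1\}$.

This voter is safe for every $x\ne c$. If $x\in D$ or $x\in S$, then the
targets of $x$ lie in $G_i$ or $G_{i+2}$, respectively, and are
below~$x$. Suppose that $x$ was not moved. No group lost more than $2s$
members, so a block separates $x$ from each of its unmoved targets. If
$x$ has a target that was moved, then
$x\in G_{i-2}\cup G_{i-1}\cup G_i$, and $G_{i+3}$ lies between the two.

\item {\em Paying voters.} For each $c$ and each $e\notin U_c$ that
beats $c$, we create $\df(c,e)$ voters $W[c<e]$. These are safe for
everyone.

\item {\em Normalizing voters.} These are spread, and they bring about
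the prescribed deficits by a variant of McGarvey's method~\cite{McG53}.
First add $W_0$ if this is needed to make the number of voters odd. The
{\em margin\/} of $e$ over $c$ is the number of voters with $c<e$ minus
the number with $e<c$. All margins are now odd, and we need this margin
to be $2\,\df(c,e)-1$ whenever $e$ is to beat~$c$. Adding an order $v$
together with the reverse of an order $v'$ affects only the pairs on
which $v$ and $v'$ disagree, and moves each of their margins by two in
the direction of~$v$.

We first correct the pairs of neighbors. For $a\in G_i$ and
$b\in G_{i+1}$ we use, as $v$ and $v'$ in either assignment,
\[
W_{i+5}[\,a<G_{i+5}<b\,]\qquad\text{and}\qquad
W_{i+5}[\,b<G_{i+5}<a\,].
\]
In both orders $G_{i+3}$ lies directly below the moved candidates, and
neither $G_{i+3}$ nor $G_{i+5}$ contains a neighbor of $a$ or~$b$. So
both orders are spread, and $\{a,b\}$ is the only pair of neighbors on
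which they disagree. Hence the pairs of neighbors can be corrected one
at a time. After that we correct each remaining pair $\{a,b\}$ with the
spread orders $W[a<b]$ and $W[b<a]$, which disagree on no other pair.
Each of the two phases starts from polynomially bounded margins, and so
adds polynomially many voters.
\end{enumerate}

The election has an odd number of voters and the prescribed deficits,
and for every $c$ it embeds the system of~$c$. By Lemma~\ref{l:embed}
and~(\ref{e:base}), $\score(c)\ge m^2+t_c$. Conversely, use the lifts of
Lemma~\ref{l:embed} to beat the targets, and switch $c$ with $e$ in each
paying voter $W[c<e]$. This makes $c$ a Condorcet winner with exactly
$m^2+t_c$ switches.
\end{proofof}

\begin{proofof}{Lemma~\ref{l:tables}}
We use the standard census argument~\cite{Hem89,Wag90}. Consider the
queries that the machine for $X$ makes on~$x$. By the Cook--Levin
theorem we can compute formulas with the following meanings.
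\begin{itemize}
\item For $1\le j\le k$, the formula $\xi_j$ is satisfiable if and only
if at least $j$ queries are positive.
\item For $0\le j\le k$, the formula $\varphi_j$ is satisfiable if and
only if more than $j$ queries are positive, or there is a set of $j$
positive queries such that the machine accepts when told that exactly
these are positive.
\item The formula $\varphi'_j$ is like $\varphi_j$, with ``rejects'' in
place of ``accepts.''
\end{itemize}
Suppose that exactly $a$ queries are positive, and let $\nu=k-a$. Both
$\varphi_j$ and $\varphi'_j$ are satisfiable for $j<a$, and neither is
for $j>a$. For $j=a$, only $\varphi_j$ is satisfiable if $x\in X$, and
only $\varphi'_j$ is if $x\notin X$. So the numbers of unsatisfiable
formulas among the $\xi_j$, the $\varphi_j$, and the $\varphi'_j$ are,
respectively,
\begin{equation}\label{e:census}
\nu,\qquad\nu+1-\chi_X(x),\qquad\nu+\chi_X(x).
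\end{equation}
Let $F$ be the largest value taken by $f_0$ or~$f_1$. Apply
Lemma~\ref{l:program}, letting $c$ give the weight $f_0(c)$ to each
$\varphi_j$, the weight $f_1(c)$ to each $\varphi'_j$, and the weight
$2F-f_0(c)-f_1(c)$ to each~$\xi_j$. These weights total at most
$2F(k+1)\le4Fk\le\delta_1m^{3/2}$. By~(\ref{e:census}),
$\score(c)=m^2+2F\nu+f_{\chi_X(x)}(c)$.
\end{proofof}

\begin{proofof}{Lemma~\ref{l:kadin}}
Let $X$ consist of the tuples of $\ell$ strings of length $\ell$, for
any $\ell$, in which an odd number of the strings are in~$\sat$. Then
$X\in\thetatwo$, so by assumption some machine decides $X$ with fewer
than $\ell$ parallel queries for all large~$\ell$. Fix such an $\ell$.
All components of tuples below have length~$\ell$. Call a sequence of
$j\le\ell$ strings outside $\sat$ {\em hard\/} if each of its completions
to an $\ell$-tuple by members of $\sat$ leads to at most $\ell-1-j$
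positive queries. The empty sequence is hard, and no sequence of length
$\ell$ is. Take as advice a longest hard sequence
$\varphi_1,\ldots,\varphi_j$.

We claim that $\varphi\notin\sat$ if and only if
$\varphi_1,\ldots,\varphi_j,\varphi$ has a completion by members of
$\sat$ with a set $Q$ of positive queries such that either
$|Q|>\ell-1-j$, or $|Q|=\ell-1-j$ and the machine, told that exactly the
queries in $Q$ are positive, reports the parity of $\ell-1-j$.

If $\varphi\notin\sat$, then the longer sequence is not hard. So some
completion has at least $\ell-1-j$ positive queries, and we let $Q$
contain all of them. If $\varphi\in\sat$, then every completion has at
most $\ell-1-j$ positive queries. So a set $Q$ of that size gives the
machine the true answers, and it reports the parity of $\ell-j$. This
proves the claim. Its condition is an NP condition, so
Fact~\ref{f:yap} applies.
\end{proofof}

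With the lemmas in place, we can assemble the main theorem.

\begin{proofof}{Theorem~\ref{t:main}}
It suffices to prove (i) for \gw\ and \gr, and the hardness claims for
\fl.

(i) Let $R=\lfloor\gamma_0m^{3/2}\rfloor$ and $b=\lceil g(m)/2\rceil$.
For nonempty $D\subseteq C$, let $S_D=\min_{e\in D}\score(e)$ and
$\lambda_D=\min_{e\in D}\lceil\lambda(e)\rceil$. By Lemma~\ref{l:round},
$\lambda_D\le S_D\le\lambda_D+R$. Ask in parallel the NP questions
``Is $S_D<\lambda_D+jb$?'' for $1\le j\le\lfloor R/b\rfloor$. The answers
give an integer $\widehat S_D$ with
$\widehat S_D\le S_D\le\widehat S_D+b-1$.

Do this simultaneously for $\{c\}$ and for a set $D$, where $D=C$ for
\gw\ and $D=\{c'\}$ for \gr. On yes-instances $S_{\{c\}}\le S_D$, so
$\widehat S_{\{c\}}-\widehat S_D\le b-1$. On no-instances
$S_{\{c\}}\ge S_D+g(m)$, so
$\widehat S_{\{c\}}-\widehat S_D\ge g(m)-b+1\ge b$. Thus at most
$4R/g(m)$ queries separate the two cases, and we may take
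$\gamma=4\gamma_0$.

(ii) and (iii) Let $X$ be decided with $k$ parallel queries, where $k$
is the given constant in~(ii) and a polynomial in $|x|$ in~(iii). In
both cases, a large enough polynomial $m=m(|x|)$ satisfies
$m\ge p_X(|x|)$ and $g(m)\le\delta m^{3/2}/k$. Fix a candidate $c$, and
apply Lemma~\ref{l:tables} with $f_1(c)=0$, $f_1(e)=g(m)$ for $e\ne c$,
and $f_0=g(m)-f_1$. Then $c$ leads everyone by $g(m)$ if $x\in X$, and
trails everyone by $g(m)$ otherwise. The upper bound in~(iii) follows
from~(i).

(iv) By~(i), $\Pi$ can be solved with $m^{o(1)}$ parallel queries. A
reduction produces only polynomially many candidates. So if $\Pi$ is
$\thetatwo$-hard, then Lemma~\ref{l:kadin} applies.
\end{proofof}

An estimate of each score with error below $g(m)/2$ solves \fl. So
Lemma~\ref{l:round} and part~(ii) determine the best additive
approximation up to a constant factor.

\begin{corollary}
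Dodgson scores can be approximated in polynomial time with additive
error $\gamma_0m^{3/2}$. Unless $\p=\np$, they cannot be so approximated
with additive error $\delta m^{3/2}/3$.
\end{corollary}

Lemma~\ref{l:tables} also controls the ranking as a whole.

\begin{theorem}\label{t:reverse}
It is $\thetatwo$-complete to distinguish elections on
$\{c_1,\ldots,c_m\}$ with $\score(c_1)<\cdots<\score(c_m)$ from those
with $\score(c_1)>\cdots>\score(c_m)$. Hence, unless $\p=\np$, no
polynomial-time algorithm always finds a ranking that orders more than
half of the pairs of candidates as their scores do, even when all scores
are distinct.
\end{theorem}

\begin{proofof}{Theorem~\ref{t:reverse}}
The problem is a special case of \dr. For hardness, choose $m$ as above
but with $m\le\delta m^{3/2}/k$, and apply Lemma~\ref{l:tables} with
$f_1(c_j)=j$ and $f_0(c_j)=m-j$. A ranking that agrees with one of the
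two orders on more than half of the pairs agrees with the other on fewer
than half, and so tells them apart.
\end{proofof}

Note that a random ranking gets half of the pairs right on average.

Finally, the elections of Lemma~\ref{l:program} have many more voters
than candidates. Lemma~\ref{l:round} shows that a small electorate
lowers the critical gap, and the next theorem gives the exact exponent.

\begin{theorem}\label{t:voters}
Fix rationals $\alpha\ge0$ and $\theta>0$. Let
$g(m)=\lceil m^\alpha\rceil$ and $\alpha^*=1+\min\{\theta,1\}/2$, and
restrict \gw\ or \gr\ to elections with at most $m^\theta$ voters. The
resulting problem is $\thetatwo$-complete if $\alpha<\alpha^*$, and is
solvable in polynomial time if $\alpha>\alpha^*$. If $\alpha=\alpha^*$,
it is not $\thetatwo$-hard unless the polynomial hierarchy collapses.
\end{theorem}

\begin{proofof}{Theorem~\ref{t:voters}}
By Lemma~\ref{l:round}, the algorithm for Theorem~\ref{t:main}(i) works
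here with $R=O(m^{\alpha^*}\log m)$. For $\alpha>\alpha^*$ it makes no
queries once $m$ is large, and the remaining elections have bounded
size. For $\alpha=\alpha^*$ it makes $O(\log m)$ parallel queries, and
we can use Lemma~\ref{l:kadin} as before.

Now let $\alpha<\alpha^*$ and $X\in\thetatwo$. Fix a rational
$\theta'>0$ with $2(\alpha-1)<\theta'<\min\{\theta,1\}$. Let $m$ be a
large enough polynomial in $|x|$, and put $r=\lceil m^{\theta'}\rceil$
and $s=\lfloor m/20\rfloor$. Take the formulas $\varphi_j$ and
$\varphi'_j$ from the proof of Lemma~\ref{l:tables}. Since
$\alpha<1+\theta'/2$, we may apply Lemma~\ref{l:system} to these
formulas with every bound $T_i$ equal to $g(m)$. We do so twice: first
with weight $g(m)$ on each $\varphi_j$ and $0$ on each $\varphi'_j$, and
then the other way around. The two systems share $A$, $\beta$,
and~$\kappa$. Call their weight vectors $w^1$ and~$w^2$.
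By~(\ref{e:census}), their values are
\[
\tau_1=g(m)(\nu+1-\chi_X(x))\qquad\text{and}\qquad
\tau_2=g(m)(\nu+\chi_X(x)).
\]
Let $N\le r$ be the number of columns of $A$, and let $a_e$ be the
number of ones in row~$e$. By~(a), $1\le\beta_e\le a_e\le N$.

The candidates are $c_1$ and $c_2$, two disjoint copies $U_1$ and $U_2$
of the set of rows, and five {\em pools\/} $Y_0,\ldots,Y_4$ (indices
modulo~5) of at least $3s$ candidates each. For large $m$ we can choose
the pools so that there are exactly $m$ candidates. Write $i'=3-i$ for
$i\in\{1,2\}$. The voters are as follows, where the dots stand for all
candidates not shown.
\begin{enumerate}
\item For each $i$ and each column $j$, one voter
$\langle\cdots<c_i<D<S<c_{i'}\rangle$, where $D$ consists of $s+w^i_j$
pool candidates and $S=\{e\in U_i\mid A_{ej}=1\}$.
\item For each $i$ and each $\ell\in\mathbb Z_5$, $10N$ voters
\[
\langle U_{i'}<Y_\ell<Y_{\ell+1}<Y_{\ell+2}<c_i<Y_{\ell+3}<U_i<
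Y_{\ell+4}<c_{i'}\rangle.
\]
\item For each $i$, $N$ voters $\langle\cdots<c_i<c_{i'}<Y_0<S\rangle$
with $S\subseteq U_1\cup U_2$. We choose these $2N$ sets $S$ so that
each $e\in U_1\cup U_2$ lies in exactly $2N+\beta_e-1-a_e$ of them,
which is a number between $N$ and $2N-1$.
\end{enumerate}
There are $104N\le m^\theta$ voters. Exactly $52N$ of them put $c_1$
above $c_2$, so $\df(c_i,c_{i'})=1$. A candidate $e\in U_i$ is above
$c_i$ in $a_e+50N+(2N+\beta_e-1-a_e)=52N+\beta_e-1$ voters, so
$\df(c_i,e)=\beta_e$.

Let $e$ be in $U_{i'}$ or in a pool. In at least $60N$ voters of the
second kind, $e$ is below $c_i$ with a whole pool between them. (The
count is $100N$ for $e\in U_{i'}$, and $20N+40N$ for a pool candidate.)
So $c_i$ beats~$e$. Moreover, to beat $c_i$, the candidate $e$ must pass
it in at least $8N$ of these voters. Every candidate $e\notin\{c_1,c_2\}$
falls under this case for some $i$, and hence has
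$\score(e)\ge24sN>mN$.

Since $c_i$ beats all pool candidates, the election embeds the $i$th
system for $c_i$, with targets $U_i$ and with its voters of the first
kind as simulating voters. After the lifts of Lemma~\ref{l:embed}, one
more switch in one of the same voters takes $c_i$ past~$c_{i'}$. So
\[
\score(c_i)=1+\sum_e\beta_e+s\kappa+\tau_i.
\]
This is at most $mN$, as at most $N$ lifts were used. Thus $c_1$ is the
unique winner if $x\in X$, and $\score(c_1)=\score(c_2)+g(m)$ otherwise.
\end{proofof}

\section{Conclusions}

The hardness of Carroll's system is confined to an additive window of
order $m^{3/2}$ above a linear program, however large the electorate is.
Within a constant fraction of that window, the scores of all candidates
can be set independently by NP questions. These two facts extend the
completeness theorem of~\cite{HHR97} to the optimal exponent of the gap,
to the choice between first and last place, and to binary vote counts.

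Some finer questions remain. We have not tried to bring the constants
$\gamma$ and $\delta$ together. For $\theta<1$,
Theorem~\ref{t:voters} gives the critical exponent, but it does not say
whether a logarithmic factor as in Lemma~\ref{l:round} is needed, and it
does not cover \fl.

\begin{thebibliography}{ALM$^+$98}

\bibitem[ALM$^+$98]{ALM98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
{\em Journal of the ACM}, 45(3):501--555, 1998.

\bibitem[BS13]{BS13}
N.~Bansal and J.~Spencer.
Deterministic discrepancy minimization.
{\em Algorithmica}, 67(4):451--471, 2013.

\bibitem[BTT89]{BTT89}
J.~Bartholdi~III, C.~Tovey, and M.~Trick.
Voting schemes for which it can be difficult to tell who won the election.
{\em Social Choice and Welfare}, 6:157--165, 1989.

\bibitem[CCF$^+$12]{CCF12}
I.~Caragiannis, J.~Covey, M.~Feldman, C.~Homan, C.~Kaklamanis,
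N.~Karanikolas, A.~Procaccia, and J.~Rosenschein.
On the approximability of Dodgson and Young elections.
{\em Artificial Intelligence}, 187--188:31--51, 2012.

\bibitem[CGL97]{CGL97}
R.~Chang, W.~Gasarch, and C.~Lund.
On bounded queries and approximation.
{\em SIAM Journal on Computing}, 26(1):188--209, 1997.

\bibitem[CNN11]{CNN11}
M.~Charikar, A.~Newman, and A.~Nikolov.
Tight hardness results for minimizing discrepancy.
In {\em Proceedings of the 22nd ACM-SIAM Symposium on Discrete
Algorithms}, pages 1607--1614, 2011.

\bibitem[Din07]{Din07}
I.~Dinur.
The PCP theorem by gap amplification.
{\em Journal of the ACM}, 54(3), Article~12, 2007.

\bibitem[Dod76]{Dod76}
C.~Dodgson.
A method of taking votes on more than two issues.
Pamphlet, Clarendon Press, Oxford, 1876.

\bibitem[Fei98]{Fei98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover.
{\em Journal of the ACM}, 45(4):634--652, 1998.

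\bibitem[FH19]{FH19}
Z.~Fitzsimmons and E.~Hemaspaandra.
High-multiplicity election problems.
{\em Autonomous Agents and Multi-Agent Systems}, 33(4):383--402, 2019.
arXiv:1611.08927.

\bibitem[Hem89]{Hem89}
L.~Hemachandra.
The strong exponential hierarchy collapses.
{\em Journal of Computer and System Sciences}, 39(3):299--322, 1989.

\bibitem[HHR97]{HHR97}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Exact analysis of Dodgson elections: Lewis Carroll's 1876 voting system
is complete for parallel access to NP.
{\em Journal of the ACM}, 44(6):806--825, 1997. arXiv:cs/9907036.

\bibitem[Kad88]{Kad88}
J.~Kadin.
The polynomial time hierarchy collapses if the boolean hierarchy collapses.
{\em SIAM Journal on Computing}, 17(6):1263--1282, 1988.

\bibitem[LSV86]{LSV86}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
Discrepancy of set-systems and matrices.
{\em European Journal of Combinatorics}, 7(2):151--160, 1986.

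\bibitem[McC08]{McC08}
J.~McCabe-Dansted.
Dodgson's rule: Approximations and absurdity.
In {\em Proceedings of the 2nd International Workshop on Computational
Social Choice}, 2008. arXiv:1008.1501.

\bibitem[McG53]{McG53}
D.~McGarvey.
A theorem on the construction of voting paradoxes.
{\em Econometrica}, 21(4):608--610, 1953.

\bibitem[PY91]{PY91}
C.~Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
{\em Journal of Computer and System Sciences}, 43(3):425--440, 1991.

\bibitem[RSV03]{RSV03}
J.~Rothe, H.~Spakowski, and J.~Vogel.
Exact complexity of the winner problem for Young elections.
{\em Theory of Computing Systems}, 36(4):375--386, 2003.

\bibitem[Spe85]{Spe85}
J.~Spencer.
Six standard deviations suffice.
{\em Transactions of the American Mathematical Society},
289(2):679--706, 1985.

\bibitem[Wag90]{Wag90}
K.~Wagner.
Bounded query classes.
{\em SIAM Journal on Computing}, 19(5):833--846, 1990.

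\bibitem[Yap83]{Yap83}
C.~Yap.
Some consequences of non-uniform conditions on uniform classes.
{\em Theoretical Computer Science}, 26(3):287--300, 1983.

\end{thebibliography}

\end{document}
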